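\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\FF}{\mathcal{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\rt}{\rightarrow}
\newcommand{\height}{\operatorname{height}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\injdim}{\operatorname{injdim}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{point}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Injective resolutions and generic freeness]{On injective resolutions of local cohomology modules and generic freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13D45; Secondary 13D05, 13N10}
\keywords{local cohomology, Bass numbers, generic freeness, Weyl algebra}

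\begin{abstract}
Let $R$ be a polynomial ring over a field of characteristic zero, let $\FF$ be a Lyubeznik functor, and put $c = \injdim \FF(R)$. Puthenpurakal showed that the Bass number $\mu_c(P,\FF(R))$ can be positive only when $P$ is maximal. We give a short proof, based on generic freeness over a subring generated by some of the variables. The argument extends to all finitely generated modules over the Weyl algebra.
\end{abstract}

\maketitle

\section{Introduction}
In this note $K$ is a field of characteristic zero, $R = K[X_1,\ldots,X_n]$, and $A_n(K) = R\langle \partial_1,\ldots,\partial_n\rangle$ is the Weyl algebra. Modules over $A_n(K)$ are left modules, and their supports and injective dimensions are taken over $R$. For a prime $P$ with residue field $k(P)$, the Bass numbers of an $R$-module $M$ are $\mu_j(P,M) = \dim_{k(P)}\Ext^j_{R_P}(k(P),M_P)$.

Huneke and Sharp \cite{HuSh} proved the inequality
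\[
\injdim M \leq \dim \Supp M
\]
for the local cohomology modules $M = H^i_I(S)$ of a regular ring $S$ of prime characteristic. Lyubeznik \cite{Lyu} proved it for regular rings containing $\mathbb{Q}$, and for all modules $M = \FF(S)$ with $\FF$ a Lyubeznik functor (see \ref{functors}). For polynomial rings, Puthenpurakal \cite[Theorem 1.1]{Put} then showed that only maximal ideals occur in the last term of the minimal injective resolution. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}\label{main}
Let $\FF$ be a Lyubeznik functor on $Mod(R)$ and put $c = \injdim \FF(R)$. Then every prime ideal $P$ of $R$ with $\mu_c(P,\FF(R)) > 0$ is maximal.
\end{theorem}

Zhang \cite[Theorem 4.4]{Zh} gave a second proof, which covers holonomic modules and has an analogue in prime characteristic. Islam \cite[Theorem A]{Is} treated regular affine domains, and local versions are due to Dorreh \cite{Do} and to Switala and Zhang \cite{SZ}. These proofs share a plan. One passes from $M$ to $H^c_P(M)$, uses the finiteness of its set of associated primes to remove the embedded ones, and identifies what is left with a sum of copies of the injective hull $E(R/P)$. One must then show that such a module is not holonomic. In \cite{Put}, \cite{Zh} and \cite{Is} this takes separate arguments for $\dim R/P = 1$ and $\dim R/P \geq 2$. The latter case rests either on completion and the structure of simple holonomic modules over power series rings, or on the Cousin complex and Hartshorne--Lichtenbaum vanishing. The equality $\injdim M = \dim\Supp M$ is deduced afterwards; see \cite[Corollary 1.2]{Put} (published version) and \cite[Theorem 4.5]{Zh}.

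We go in the opposite direction and need none of these steps. Suppose that $M$ is finitely generated over $A_n(K)$ and has support of dimension $d$. For a suitable numbering of the variables, $M$ becomes non-zero and free over $K[X_1,\ldots,X_d]$ once a single polynomial is inverted. So for a general point $a \in K^d$ and $J = (X_1-a_1,\ldots,X_d-a_d)$ we have
\[
\Ext^d_R(R/J,M) \cong M/JM \neq 0.
\]
Hence $\injdim M \geq d$, and Theorem \ref{main} follows from Lyubeznik's inequality over $R_P$. This last deduction appears, for local rings, in \cite[Lemma 3.3]{Do}.

Generic freeness is due to Grothendieck, and its use for non-commutative algebras goes back to Quillen \cite{Qu}. We prove the case we need by the classical method of ordering monomials; compare \cite[\S 2.6]{Dix} and \cite[\S 2]{CS}. Versions for Weyl algebras over a central coefficient ring and for local cohomology modules are in \cite[Proposition 2.4]{LT} and \cite[Theorem B]{CS}. The contribution of this note is the application to injective dimension, which we have not found elsewhere.

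Holonomicity enters only to ensure that $\FF(R)$ is finitely generated over $A_n(K)$. As a by-product, it can be dropped from the two theorems of Zhang cited above.

\begin{proposition}\label{main-2}
Let $M$ be a non-zero finitely generated $A_n(K)$-module and put $c = \injdim M$. Then $c = \dim \Supp M$, and every prime ideal $P$ of $R$ with $\mu_c(P,M) > 0$ is maximal.
\end{proposition}

Section two recalls Lyubeznik functors and the two standard facts about them that we use. Section three contains generic freeness and the lower bound for the injective dimension. Theorem \ref{main} is deduced in section four. Section five, which is not needed for the theorem, proves Proposition \ref{main-2}; it includes a direct proof of the form of Lyubeznik's inequality used in section four.

\section{Preliminaries}
This section collects background from \cite{Lyu}. Both facts below are also used in \cite{Put}.

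\begin{point}\label{functors}
\textit{Lyubeznik functors:}\\
Let $S$ be a commutative Noetherian ring. Closed subsets $Z' \subseteq Z$ of $\Spec(S)$ give a long exact sequence of local cohomology functors
\[
\cdots \rt H^i_{Z'}(-) \rt H^i_{Z}(-) \rt H^i_{Z\setminus Z'}(-) \rt H^{i+1}_{Z'}(-) \rt \cdots.
\]
A \emph{Lyubeznik functor} on $Mod(S)$ is a finite composite of functors, each of which is a term of such a sequence or the kernel, image or cokernel of one of its maps.
\end{point}

\begin{point}\label{fg}
\textit{Finite generation:}\\
For every Lyubeznik functor $\FF$ on $Mod(R)$, the $R$-module structure of $\FF(R)$ extends to that of a finitely generated $A_n(K)$-module.

We recall the argument of \cite[2.1, 2.2(d)]{Lyu}. Holonomic $A_n(K)$-modules are finitely generated. By Bernstein's theory they include $R$, and they are closed under submodules, quotients, extensions and localization at an element of $R$; see \cite[Chapter 1, \S 5]{B}. If $N$ is holonomic and $Z$ is closed, the \v{C}ech complex shows that $H^i_Z(N)$ is holonomic. The sequence in \ref{functors}, evaluated at $N$, is $A_n(K)$-linear, so all its terms, kernels, images and cokernels are holonomic. Now iterate, starting from $N = R$.
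\end{point}

\begin{point}\label{upper}
\textit{Lyubeznik's inequality:}\\
For every Lyubeznik functor $\FF$ on $Mod(R)$ and every prime $P$ in $\Supp \FF(R)$,
\[
\injdim_{R_P} \FF(R)_P \leq \dim \Supp_{R_P} \FF(R)_P.
\]
This is \cite[3.4(b)]{Lyu} for the regular ring $R_P$, since $\FF(R)_P \cong \FF'(R_P)$ for a Lyubeznik functor $\FF'$ on $Mod(R_P)$ by \cite[3.1]{Lyu}.
\end{point}

\section{Two lemmas}
The first lemma of this section is generic freeness. The second is the lower bound that it gives for the injective dimension.

\begin{lemma}\label{free}
Let $M$ be a finitely generated $A_n(K)$-module and let $B = K[X_1,\ldots,X_d]$, where $0 \leq d \leq n$. Then $M_g$ is a free $B_g$-module for some non-zero $g \in B$.
\end{lemma}
\begin{proof}
The module $M$ has a finite filtration with cyclic quotients, and an extension of free modules is free. So we may assume that $M = A_n(K)u$.

Write $Y_1,\ldots,Y_s$ for $X_{d+1},\ldots,X_n,\partial_1,\ldots,\partial_n$. The elements $u_\alpha = Y_1^{\alpha_1}\cdots Y_s^{\alpha_s}u$, for $\alpha \in \NN^s$, generate $M$ over $B$. Order $\NN^s$ first by total degree $|\alpha|$ and then lexicographically, and define ideals of $B$ by
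\[
I_\alpha = \Big\{ b \in B \ \Big|\ bu_\alpha \in \sum_{\beta < \alpha} Bu_\beta \Big\}.
\]
Let $e_i$ be the $i^{th}$ unit vector. For $b \in B$ we have $[Y_i,b] \in B$, and also $[Y_i,Y_j] \in K$. Hence
\[
Y_i\, b u_\beta \ \in\ b u_{\beta+e_i} + \sum_{|\gamma| \leq |\beta|} Bu_\gamma.
\]
Applying $Y_i$ to a relation $bu_\alpha = \sum_{\beta<\alpha} b_\beta u_\beta$ therefore shows that $I_\alpha \subseteq I_{\alpha+e_i}$.

By Dickson's lemma (monomial ideals are finitely generated), the set $\Sigma = \{\alpha \mid I_\alpha \neq 0\}$ has a finite subset $F$ with $\Sigma \subseteq F + \NN^s$. Choose a non-zero element of $I_\alpha$ for each $\alpha \in F$, and let $g$ be their product. Then $g \in I_\alpha$ for all $\alpha \in \Sigma$.

We claim that the $u_\alpha$ with $\alpha \notin \Sigma$ form a $B_g$-basis of $M_g$. They span, by induction along the order, because each $u_\alpha$ with $\alpha \in \Sigma$ is a $B_g$-combination of earlier ones. A non-trivial relation among them would, after multiplication by a power of $g$, hold in $M$ with coefficients in $B$. Its leading coefficient would then be a non-zero element of some $I_\alpha$ with $\alpha \notin \Sigma$, which is impossible.
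\end{proof}

\begin{lemma}\label{lower}
Let $M$ be a finitely generated $A_n(K)$-module. Then $\injdim M \geq \dim R/Q$ for every $Q \in \Supp M$.
\end{lemma}
\begin{proof}
Let $d = \dim R/Q$, which is the transcendence degree of $k(Q)$ over $K$. Renumber the variables so that $B = K[X_1,\ldots,X_d]$ satisfies $B \cap Q = 0$, and take $g$ as in Lemma \ref{free}. Since $g \notin Q$ and $M_Q \neq 0$, the free $B_g$-module $M_g$ is non-zero.

As $K$ is infinite, there is $a \in K^d$ with $g(a) \neq 0$. Put $J = (X_1-a_1,\ldots,X_d-a_d)R$. The Koszul complex on these $d$ elements resolves $R/J$, and $g$ acts on $M/JM$ as the unit $g(a)$. Thus
\[
\Ext^d_R(R/J,M) \cong M/JM \cong M_g/JM_g \cong M_g \otimes_{B_g} K \neq 0,
\]
where $B_g \rt K$ is evaluation at $a$. So $\injdim M \geq d$.
\end{proof}

\section{Proof of Theorem \ref{main}}
It remains to compare the two bounds.

\begin{proof}[Proof of Theorem \ref{main}]
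Let $M = \FF(R)$ and suppose that $\mu_c(P,M) > 0$. Then $\injdim_{R_P} M_P \geq c$. By \ref{upper} there is a chain of primes
\[
Q_0 \subsetneq Q_1 \subsetneq \cdots \subsetneq Q_c \subseteq P
\]
in $\Supp M$. By \ref{fg} and Lemma \ref{lower} we have $\dim R/Q_0 \leq c$. So no prime properly contains $Q_c$, and $P = Q_c$ is maximal.
\end{proof}

\begin{remark}
Lemma \ref{lower} also explains the obstruction used in the earlier proofs. If $P$ is not maximal, then a non-zero direct sum of copies of $E(R/P)$ is injective and has support of positive dimension. So it is not finitely generated for any $A_n(K)$-module structure extending its $R$-module structure.
\end{remark}

\section{Proof of Proposition \ref{main-2}}
For Proposition \ref{main-2} we need the bound in \ref{upper} for an arbitrary $A_n(K)$-module. This is essentially due to Lyubeznik; compare \cite[2.4(b)]{Lyu} and \cite[\S 3]{SZ}. We include an elementary proof, whose first step is the familiar computation behind Kashiwara's equivalence. We write $H^i(y_1,\ldots,y_h;N)$ for Koszul cohomology, and the empty set has dimension $-\infty$.

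\begin{lemma}\label{koszul}
Let $S$ be a Noetherian local ring containing $\mathbb{Q}$, let $y_1,\ldots,y_h \in S$, and let $N$ be an $S$-module. Suppose that $N$ has additive endomorphisms $\delta_1,\ldots,\delta_h$ with $[\delta_j,y_j] = 1$ and $[\delta_j,y_k] = 0$ for $j \neq k$. Then $H^i(y_1,\ldots,y_h;N) = 0$ for $i > \dim\Supp N$.
\end{lemma}
\begin{proof}
We use induction on $h$, the case $h = 0$ being clear. Put $y = y_h$, $\delta = \delta_h$, $N' = (0:_N y)$ and $N'' = N/yN$.

First, if $v \in N$ and $y^tv = 0$, then $v \in yN$. This is trivial for $t = 0$. For $t > 0$ we have $0 = \delta(y^tv) = y^{t-1}(tv + y\delta v)$. By induction on $t$ we get $tv + y\delta v \in yN$, and so $v \in yN$.

Next, $N''_Q = 0$ for every minimal element $Q$ of $\Supp N$. This is clear if $y \notin Q$. If $y \in Q$ and $v \in N$, then $(Sv)_Q$ has finite length. So $y^tfv = 0$ for some $t$ and some $f \notin Q$, and hence $fv \in yN$. It follows that $\dim\Supp N'' \leq \dim\Supp N - 1$. Clearly also $\dim \Supp N' \leq \dim \Supp N$.

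The maps $\delta_1,\ldots,\delta_{h-1}$ commute with $y$, so they act on $N'$ and $N''$, and the induction hypothesis applies to both modules. These are the two cohomology modules of the complex $N \xrightarrow{y} N$, so there is an exact sequence
\[
H^i(y_1,\ldots,y_{h-1};N') \rt H^i(y_1,\ldots,y_h;N) \rt H^{i-1}(y_1,\ldots,y_{h-1};N'').
\]
Its outer terms vanish for $i > \dim\Supp N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main-2}]
We have $c \leq n$, and the last term of the minimal injective resolution of $M$ shows that $\mu_c(P,M) > 0$ for some prime $P$. Let $P$ be any such prime and put $h = \height P$.

Renumber the variables so that $X_{h+1},\ldots,X_n$ give a transcendence basis of $k(P)$ over $K$, and put $L = K(X_{h+1},\ldots,X_n)$. Then $R_P$ is a localization of $L[X_1,\ldots,X_h]$. For $j \leq h$ let $y_j \in L[X_j]$ be the minimal polynomial over $L$ of the image of $X_j$ in $k(P)$. By separability, $\partial y_j/\partial X_j$ is a unit of $R_P$, and $L[X_1,\ldots,X_h]/(y_1,\ldots,y_h)$ is a finite product of fields. So $R_P/(y_1,\ldots,y_h)$ is a field, and $y_1,\ldots,y_h$ is a regular system of parameters of $R_P$. Hence
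\[
H^c(y_1,\ldots,y_h;M_P) \cong \Ext^c_{R_P}(k(P),M_P) \neq 0.
\]

The $\partial_j$ act on $M_P$ by the quotient rule, and the operators $\delta_j = (\partial y_j/\partial X_j)^{-1}\partial_j$ satisfy the hypothesis of Lemma \ref{koszul}. Therefore $c \leq \dim\Supp_{R_P} M_P$. Together with Lemma \ref{lower} this gives
\[
c + \dim R/P \ \leq\ \dim\Supp_{R_P} M_P + \dim R/P \ \leq\ \dim\Supp M \ \leq\ c.
\]
Thus $\dim R/P = 0$ and $\dim\Supp M = c$.
\end{proof}

\end{document}
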